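\documentclass[amsmath,amssymb,aps,prd,nofootinbib,onecolumn]{revtex4}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{From an exact quantization condition\\
to the purely damped quasinormal modes of rotating black strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotating black strings in four-dimensional anti-de Sitter spacetime are dual to a conformal plasma in uniform motion. Mamani, Morgan, Miranda and Zanchin found numerically that these strings have gravitational quasinormal modes which are purely damped at zero wavenumber and have no static counterpart. In this work the family is determined analytically for every rotation velocity $0<v<1$. The mode condition is reduced exactly to a condition on the phase of the spectral determinant of a self-adjoint problem. We prove that the purely damped transverse modes are simple and are labelled, without gaps or repetitions, by $j=1,2,\dots$, and that the longitudinal sector has exactly one such mode for each $j\geq2$. The asymptotic spacing is found in closed form, and the oscillating modes are shown to approach two rays exponentially fast. At slow rotation each purely damped frequency grows as $v^{-4/3}$, with a coefficient that we identify. Additionally, the first transverse mode equals the algebraically special frequency if and only if $v=(2/\sqrt3)\,n^{-3/4}$ with $n=2,3,\dots$. The sign of their difference is obtained for all $v$, and its exponentially small size at slow rotation is given explicitly.
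\end{abstract}

\maketitle

\section{Introduction}

The anti-de Sitter/conformal field theory (AdS/CFT) correspondence \cite{Maldacena} identifies the relaxation rates of a strongly coupled plasma with the quasinormal mode (QNM) frequencies of a black hole \cite{HH,KS}. A plasma moving uniformly around a cylinder is described by the rotating black string of Lemos \cite{Lemos}, which is locally a boosted black brane. A boost mixes frequency and wavenumber, so the moving plasma probes the static spectrum at complex momenta. This fact has recently been used to study relaxation spectra \cite{Gavassino}, the convergence of hydrodynamics \cite{Abbasi}, and instabilities of higher-derivative gravity \cite{BHK}.

The gravitational QNMs of rotating black strings were computed by Mamani, Morgan, Miranda and Zanchin \cite{MMMZ}. Besides the deformations of the static modes, they found in each sector four modes that are purely damped at zero wavenumber and escape to infinity when the rotation is switched off. Their data suggested that the sequence is infinite and that its first transverse member is close to an algebraically special frequency. No formula for the other members was available.

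Several related results are known. At a fixed ratio of momentum to frequency, WKB methods give the spacing of the oscillating scalar modes of black branes \cite{FL,JR2,VV}, and Ref.~\cite{JR1} gives an exact quantization condition in terms of monodromy data. Algebraically special frequencies produce pole skipping when they meet Matsubara frequencies \cite{GV}. The Kerr black hole has algebraically special modes that diverge as the power $-4/3$ of the spin, and some of these are also QNMs at discrete spins \cite{Cook1,Cook2}. To our knowledge, the family of Ref.~\cite{MMMZ} has not been proved to exist, nor has it been counted.

The main goal of this work is to prove its existence and to enumerate it at every rotation, including the low overtones that asymptotic methods do not control. The enumeration is complete in the transverse sector. In the longitudinal sector it is complete from the label $j=2$ upwards, and we exclude additional modes below that one only for slow rotation. Two of our tools are borrowed. Continuation to the singularity is familiar from the monodromy method \cite{MN}. Functional relations between spectral determinants at rotated arguments go back to Sibuya, Voros, and Dorey and Tateo \cite{Sibuya,Voros,DT}, and were applied to QNMs in Ref.~\cite{FG}. No numerical solution of the perturbation equations is used here.

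The paper is organized as follows. Sections \ref{back} and \ref{eqs} fix the background and the perturbation equations. The quantization condition is derived in Sec.~\ref{exact} and is used in Sec.~\ref{damped} to enumerate the purely damped modes. Section \ref{high} treats the high overtones, and Sec.~\ref{slow} treats slow rotation and the algebraically special frequency. We conclude in Sec.~\ref{final}. Two appendices contain the estimates used in the text.

\section{The background spacetime}\label{back}

In the notation of Ref.~\cite{MMMZ}, the metric is
\begin{equation}
ds^2=\frac{\alpha^2\gamma^2r_h^2}{u^2}\left[-f\,(dt-a\,d\varphi)^2+\Big(\frac{d\varphi}{\alpha}-a\alpha\,dt\Big)^2+\frac{dz^2}{\gamma^2}\right]+\frac{du^2}{\alpha^2u^2f},
\end{equation}
where $f=1-u^3$, $\gamma=(1-v^2)^{-1/2}$, and $v=a\alpha$ is the rotation velocity. Unless otherwise stated, $0<v<1$. The AdS boundary, the horizon and the singularity are at $u=0$, $1$ and $\infty$, respectively. The frequency $\fw$ and the wavenumbers $\fm$ and $\fq$, along $\varphi$ and $z$, are normalized by $\alpha^2r_h=4\pi\mathcal T/3$, where $\mathcal T$ is the rest-frame temperature.

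\section{Fundamental equations for the gravitational perturbations}\label{eqs}

The perturbations depend on the frequency and wavenumbers through
\begin{equation}
\lambda=i\gamma(\fw-a\alpha^2\fm),\qquad \kappa=\fq^2+\gamma^2\alpha^2(\fm-a\fw)^2 .
\end{equation}
We consider damped modes, for which $\re\lambda>0$. They are purely damped when $\lambda$ is real. The transverse master function obeys the Regge-Wheeler equation\footnote{The frequency term of this equation is printed with the opposite sign in Ref.~\cite{MMMZ}. We use the sign that is consistent with the Kovtun-Starinets equations solved there.}
\begin{equation}\label{RW}
(f\Phi')'=\left(\lambda^2/f+\kappa-3u\right)\Phi .
\end{equation}
Its ingoing Frobenius solution, normalized as
\begin{equation}
\Phi_{\rm in}=\frac{(1-u)^{-\lambda/3}}{\Gamma(1-2\lambda/3)}\,\big[1+O(1-u)\big],
\end{equation}
is entire in $\lambda$ and $\kappa$. The longitudinal master function follows from Chandrasekhar's transformation \cite{Chandra},
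\begin{equation}
\Phi_L=\frac{6\,(f\partial_u-W)\Phi}{6\lambda-\kappa^2},\qquad W=\frac{\kappa^2}{6}+\frac{3f}{\kappa+3u},
\end{equation}
which preserves the amplitude at the horizon.

As in Ref.~\cite{MMMZ}, we impose Dirichlet conditions on the Kovtun-Starinets variables \cite{KS}. By the relations given in Ref.~\cite{MMMZ}, these conditions read $\Phi(0)=0$ and $\Phi_L'(0)+3\Phi_L(0)/\kappa=0$. Eliminating $\Phi''$ with Eq.~\eqref{RW}, we find that the QNMs are the zeros of
\begin{equation}\label{D}
D_T=\Phi_{\rm in}(0),\qquad D_L=\frac{\mathcal B[\Phi_{\rm in}]}{6\lambda-\kappa^2},\qquad
\mathcal B[\Phi]\equiv(6\lambda^2+3\kappa)\Phi(0)-\kappa^2\Phi'(0).
\end{equation}
On the curve $6\lambda=\kappa^2$, Eq.~\eqref{RW} has the algebraically special ingoing solution
\begin{equation}\label{AS}
\Phi_*=e^{\lambda u_*}(\kappa+3u),\qquad u_*=\int_0^u\frac{du}{f}.
\end{equation}
It satisfies $\mathcal B[\Phi_*]=0$, so $D_L$ is entire as well. The zeros of $D_{T,L}$ include the pole-skipping points, which can occur at integer $2\lambda/3$. At such a point all solutions are regular in ingoing coordinates, and one of them obeys the boundary condition.

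From now on we set $\fm=\fq=0$. Then
\begin{equation}
\lambda=i\gamma\fw,\qquad \kappa=-v^2\lambda^2,
\end{equation}
and the algebraically special point is
\begin{equation}
\lambda_*=6^{1/3}v^{-4/3},\qquad -\kappa=p\equiv\sqrt{6\lambda_*}>3 .
\end{equation}

\section{An exact quantization condition}\label{exact}

\subsection{Continuation from the singularity}

The exponents of Eq.~\eqref{RW} at $u=\infty$ correspond to $u$ and $u^{-3}$. Let $Y=u^{-3}[1+O(1/u)]$ be the recessive solution, which is single valued for $|u|>1$. Define $\mathcal A(\lambda)$ by $Y\simeq\mathcal A\,(u-1)^{-\lambda/3}$ as $u\to1^+$. It is holomorphic for $\re\lambda>0$, and it has no zeros there. Indeed, if $\mathcal A=0$, then $Y$ decays at the horizon, and integration by parts gives
\begin{equation}
\int_1^\infty\!\big(|f||Y'|^2+3u|Y|^2\big)du+\lambda^2\!\int_1^\infty\!\big(|f|^{-1}+v^2\big)|Y|^2du=0 .
\end{equation}
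This would require $\lambda^2<0$.

Let $Y_\pm$ be the continuations of $Y$ into the unit disc through the sectors $0<\pm\arg u<2\pi/3$. In passing the horizon, $u-1$ becomes $e^{\pm i\pi}(1-u)$. The outgoing Frobenius solution therefore cancels in the combination
\begin{equation}\label{conn}
e^{-i\pi\lambda/3}Y_+-e^{i\pi\lambda/3}Y_-=-\frac{2\pi i\,\mathcal A}{\Gamma(2\lambda/3)}\,\Phi_{\rm in}.
\end{equation}
Here we used the reflection formula for $\Gamma$. The identity extends to integer $2\lambda/3$ by continuity.

We now evaluate $Y_\pm$ on the rays $u=e^{\pm i\pi/3}s$, where $f$ becomes $F=1+s^3$. Put $\zeta=e^{2\pi i/3}$. Substitution in Eq.~\eqref{RW} shows that $Y_\pm=-y(s;\zeta^{\pm1}\lambda^2)$, where $y(s;E)$ is defined by
\begin{equation}\label{aux}
(Fy')'=\big[E\,(1/F-v^2)+3s\big]\,y,\qquad y\simeq s^{-3}\quad(s\to\infty).
\end{equation}
Introduce the spectral determinants
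\begin{equation}
\Delta_T(E)=y(0;E),\qquad \Delta_L(E)=(6-3v^2)\,y(0;E)+v^4E\,y'(0;E).
\end{equation}
Then $Y_\pm(0)=-\Delta_T(\zeta^{\pm1}\lambda^2)$ and $\mathcal B[Y_\pm]=-\lambda^2\Delta_L(\zeta^{\pm1}\lambda^2)$, and Eq.~\eqref{conn} yields
\begin{equation}\label{TQ}
e^{-i\pi\lambda/3}\Delta(\zeta\lambda^2)-e^{i\pi\lambda/3}\Delta(\bar\zeta\lambda^2)
=\frac{2\pi i\,\mathcal A}{\Gamma(2\lambda/3)}\times
\begin{cases}D_T,&\Delta=\Delta_T,\\[2pt] (6-v^4\lambda^3)\,D_L/\lambda,&\Delta=\Delta_L.\end{cases}
\end{equation}
Hence the damped QNMs are exactly the zeros of the left-hand side, with their multiplicities, except that one zero at $\lambda_*$ must be discarded in the longitudinal sector.

Both determinants are entire, real for real $E$, and positive at $E=0$. In the variable $s^{-1/2}$, Eq.~\eqref{aux} is of Bessel type near infinity, with a bounded coefficient of $E$. The usual Volterra estimate then shows that both have order at most $1/2$. We next locate their zeros.

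\subsection{Transverse sector}

Multiplying Eq.~\eqref{aux} by $\bar y$ and integrating gives
\begin{equation}\label{energy}
-y'(0)\,\bar y(0)=\int_0^\infty\!\big(F|y'|^2+3s|y|^2\big)ds+E\int_0^\infty\!\big(1/F-v^2\big)|y|^2ds .
\end{equation}
The first integral is positive. At a zero of $\Delta_T$, therefore, $E$ is real and the second integral is nonzero, so the zero is simple. The weight $1/F-v^2$ changes sign at $s_0=(v^{-2}-1)^{1/3}$. By the Sturm theory of left-definite problems \cite{Zettl}, the zeros form two infinite sequences,
\begin{equation}
E=-(\Omega^T_n)^2,\qquad E=(\Lambda^T_n)^2,\qquad n=1,2,\dots,
\end{equation}
and the $n$th eigenfunction of either sequence has $n-1$ zeros in $(0,\infty)$.

Let
\begin{equation}
x=\int_0^s\frac{ds}{F},\qquad x_0=x(\infty)=\frac{2\pi}{3\sqrt3}.
\end{equation}
At $E=\lambda_*^2$, Eq.~\eqref{AS} with $u=-s$ provides the positive solution $y_*=e^{-\lambda_*x}(p+3s)$ of the differential equation in \eqref{aux}. Thus $y\propto y_*\int_s^\infty ds/(Fy_*^2)$ has no zeros. Writing $M(E)=-y'(0)/y(0)$ and $c=(6-3v^2)/v^4$, we obtain
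\begin{equation}\label{star}
\lambda_*<\Lambda_1^T,\qquad M(\lambda_*^2)>-\frac{y_*'(0)}{y_*(0)}=\lambda_*-\frac3p=\frac{c}{\lambda_*^2}.
\end{equation}

\subsection{Longitudinal sector}

We have $\Delta_L=-v^4E^2\phi\,\Delta_T$, where $\phi=M/E-c/E^2$. By Eq.~\eqref{energy}, $\im(M/E)<0$ for $\im E>0$. Consequently $M/E$ has the Herglotz expansion
\begin{equation}
\frac ME=c_0-c_1E+\sum_k r_k\Big(\frac1{E-E_k}+\frac{E_k}{1+E_k^2}\Big),\qquad c_1\geq0,\quad r_k>0,
\end{equation}
in which $E_k$ runs over $0$ and the zeros of $\Delta_T$.

Keep $N$ poles on each side of the origin and replace $c_1$ by $c_1+1/N$. The resulting approximation to $\phi$ is rational and has $2N+3$ zeros. Its poles cut the real line into $2N+2$ intervals. On each interval it runs from $+\infty$ to $-\infty$, except on $(0,(\Lambda_1^T)^2)$. There it tends to $-\infty$ at both ends and, by Eq.~\eqref{star}, is positive at $\lambda_*^2$ for large $N$. These sign changes account for all $2N+3$ zeros. Letting $N\to\infty$ and using Hurwitz's theorem, we conclude that the zeros of $\Delta_L$ are real and simple. They are $-(\Omega_n^L)^2$ and $(\Lambda^L_n)^2$, with
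\begin{equation}\label{inter}
0<\Omega_1^L<\Omega_1^T<\Omega_2^L<\Omega_2^T<\cdots,\qquad
0<\Lambda_0^L<\lambda_*<\Lambda_1^L<\Lambda_1^T<\Lambda_2^L<\cdots .
\end{equation}

\subsection{The phase function}

In either sector, Hadamard's theorem gives
\begin{equation}\label{prod}
\Delta(E)=\Delta(0)\prod_n\big(1+E/\Omega_n^2\big)\prod_n\big(1-E/\Lambda_n^2\big).
\end{equation}
For $\lambda>0$ we can thus write $e^{-i\pi\lambda/3}\Delta(\zeta\lambda^2)=|\Delta|\,e^{-i\Theta}$, with $|\Delta|\neq0$ and
\begin{equation}\label{Theta}
\Theta(\lambda)=\frac{\pi\lambda}{3}-\sum_n\chi_-(\Omega_n/\lambda)+\sum_n\chi_+(\Lambda_n/\lambda).
\end{equation}
The functions $\chi_\pm$ and their derivatives are
\begin{equation}
\chi_\pm(\tau)=\arg\Big(\tau^2\pm\tfrac12+i\tfrac{\sqrt3}{2}\Big),\qquad
g_\pm(\tau)\equiv-\tau\chi_\pm'(\tau)=\frac{\sqrt3\,\tau^2}{\tau^4\pm\tau^2+1}.
\end{equation}
They decrease to zero from $\chi_-(0)=2\pi/3$ and $\chi_+(0)=\pi/3$, and $\int_0^\infty\chi_-\,d\tau=\int_0^\infty g_-\,d\tau=\sqrt3\pi/2$. By Eq.~\eqref{TQ}, the exact condition for a purely damped mode is
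\begin{equation}\label{quant}
\Theta(\lambda)=j\pi,\qquad j\in\mathbb Z .
\end{equation}
We call $j$ the label of the mode. Since the $\chi_\pm$ are monotonic, the interlacing \eqref{inter} also implies
\begin{equation}\label{TL}
|\Theta_L-\Theta_T|<2\pi/3 .
\end{equation}

\section{Purely damped quasinormal modes}\label{damped}

Two optical lengths control the spectrum:
\begin{equation}\label{lengths}
\Sigma=\int_0^{s_0}\frac{\sqrt{1-v^2F}}{F}\,ds,\qquad
I=\int_{s_0}^\infty\frac{\sqrt{v^2F-1}}{F}\,ds=\frac{v^{4/3}}{3}\,B\big(\tfrac16,\tfrac32\big)\,{}_2F_1\big(\tfrac23,\tfrac16;\tfrac53;v^2\big).
\end{equation}
The closed form follows by taking $1/(v^2F)$ as the integration variable. It gives
\begin{equation}\label{33}
\lambda_*I\geq\tfrac13\,6^{1/3}B\big(\tfrac16,\tfrac32\big)>3.3 .
\end{equation}
The two lengths are related. The integral of $\sqrt{1-v^2f}/f$ from $0$ to $\infty$, taken just below the ray $\arg u=\pi/3$, is $e^{i\pi/3}(\Sigma+iI)$. Moving the contour to the real axis, above the pole at $u=1$, shows that its imaginary part is $\pi/3$. Hence
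\begin{equation}\label{sum}
\sqrt3\,\Sigma+I=2\pi/3 .
\end{equation}

Let $n_0=1$ in the transverse sector and $n_0=2$ in the longitudinal sector, and put $L=\sqrt3\lambda\Sigma/2$. Appendix \ref{appA} proves that, for all $\lambda>0$,
\begin{equation}\label{sums}
\sum_n\chi_-\leq L+\frac{2\pi n_0}{3},\qquad
\sum_n g_-\leq L+\sqrt3\,n_0,\qquad
\sum_n(\chi_--g_-)\geq-\frac{2\pi}{3}-0.8\,n_0,
\end{equation}
where all functions are evaluated at $\Omega_n/\lambda$. Define $X=\lambda I$, $K=\sum\chi_+(\Lambda_n/\lambda)$ and $H=\sum g_+(\Lambda_n/\lambda)$. By Eq.~\eqref{sum}, $\pi\lambda/3-L=X/2$. Since $\lambda\Theta'=\pi\lambda/3-\sum g_-+H$, we obtain
\begin{align}
\Theta&\geq X/2-2\pi n_0/3,\label{i0}\\
\lambda\Theta'&\geq X/2-\sqrt3\,n_0+H,\label{i1}\\
\lambda\Theta'&\geq\Theta-2\pi/3-0.8\,n_0-(K-H).\label{i2}
\end{align}

To bound $K-H$, note that $\chi_+(\tau)\leq\sqrt3/(2\tau^2+1)\leq g_+(\tau)\max(1,\tau^{-2})$. Every $\Lambda_n$ other than $\Lambda_0^L$ exceeds $\lambda_*$, and $\Lambda_0^L$ contributes at most $\pi/3$. With Eq.~\eqref{33} this gives
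\begin{equation}
K-H\leq(n_0-1)\frac\pi3+H\Big(\frac{X^2}{3.3^2}-1\Big)_+ ,
\end{equation}
where $(\cdot)_+$ denotes the positive part.

Suppose now that $\Theta'(\lambda)\leq0$. Then Eq.~\eqref{i1} gives $0\leq H\leq\sqrt3\,n_0-X/2$, and Eq.~\eqref{i2} gives
\begin{equation}\label{key}
\Theta\leq\frac{2\pi}{3}+0.8\,n_0+(n_0-1)\frac\pi3+\Big(\sqrt3\,n_0-\frac X2\Big)\Big(\frac{X^2}{3.3^2}-1\Big)_+ .
\end{equation}
For $n_0=1$ the last term is less than $0.01$, so $\Theta<2.91<\pi$. For $n_0=2$ it is a cubic whose maximum, near $X=5.3$, is less than $1.3$, so $\Theta<6.05<2\pi$. We have proved that
\begin{equation}\label{mono}
\Theta'(\lambda)>0\quad\text{wherever}\quad\Theta(\lambda)\geq n_0\pi .
\end{equation}
Moreover $\Theta(0)=0$, and $\Theta\to\infty$ by Eq.~\eqref{i0}. Each level $j\pi$ with $j\geq n_0$ is therefore crossed exactly once, with positive slope.

There are no transverse modes with $j\leq0$. Indeed, $\Omega^T_n>n\pi/x_0$ by Appendix \ref{appA}, and so
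\begin{equation}\label{pos}
\sum_n\chi_-(\Omega_n^T/\lambda)<\frac{\lambda x_0}{\pi}\int_0^\infty\chi_-\,d\tau=\frac{\pi\lambda}{3},
\end{equation}
which means that $\Theta_T>0$. In the longitudinal sector, the discarded zero $\lambda_*$ has label $1$, as shown in Sec.~\ref{slow} without using \eqref{mono}. It does not interfere with the labels $j\geq2$. We arrive at the main result.

\medskip
\noindent\emph{For every $0<v<1$, the purely damped transverse QNMs at zero wavenumber are precisely $\fw=-i\lambda_j^T/\gamma$, $j=1,2,\dots$, where $\lambda^T_j$ is the unique solution of $\Theta_T=j\pi$. For every $j\geq2$ there is exactly one purely damped longitudinal QNM $\fw=-i\lambda_j^L/\gamma$ with $\Theta_L=j\pi$, and there are no others with $\lambda\geq\lambda_2^L$. All these modes are simple, are ordered by $j$, and depend analytically on $v$.}
\medskip

\section{High overtones and the oscillating modes}\label{high}

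In this section $v$ is fixed. Let $U=1-v^2F$. Equation \eqref{aux} has a simple turning point at $s_0$ and a singular end of Bessel order $4$, so the standard uniform approximations apply \cite{Olver}. For $E=-\Omega^2$ and $s<s_0$,
\begin{equation}
y\propto U^{-1/4}\big[\cos(\Omega\xi-\pi/4)+O(1/\Omega)\big],\qquad \xi=\int_s^{s_0}\frac{\sqrt U}{F}\,ds .
\end{equation}
For $E=\Lambda^2$ and $s>s_0$, $y$ is approximated by a multiple of $|U|^{-1/4}\tilde\xi^{1/2}J_4(\Lambda\tilde\xi)$, with $\tilde\xi=\int_s^\infty\sqrt{|U|}\,ds/F$. An eigenfunction must match the Airy function that decays towards $s=0$. The longitudinal condition $y'(0)=-c\,y(0)/E$ is a Neumann condition up to $O(1/E)$. Counting zeros, we get
\begin{equation}\label{eig}
\Omega_n^T\Sigma=(n-\tfrac14)\pi+O(n^{-1}),\quad
\Omega_n^L\Sigma=(n-\tfrac34)\pi+O(n^{-1}),\quad
\Lambda_n^{T,L}I=(n+\tfrac32)\pi+O(n^{-1}).
\end{equation}

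For an exact arithmetic progression, each product in Eq.~\eqref{prod} is the reciprocal of a product of two gamma functions. The $O(n^{-1})$ terms change it by a factor $\text{const}\times[1+O(|E|^{-1/2})]$ in closed sectors free of zeros. Stirling's formula and Eq.~\eqref{sum} then give, for $|\arg\lambda|\leq\pi/12$,
\begin{equation}\label{Thasym}
\Theta_{T,L}(\lambda)=I\lambda-\frac\pi2+O(1/\lambda).
\end{equation}
The constant is $\pi/6-2\pi/3$ in the transverse sector and $-\pi/6-\pi/3$ in the longitudinal one. The same comparison gives
\begin{equation}\label{growth}
\ln|\Delta(\mu^2)|\leq\Sigma|\re\mu|+I|\im\mu|+O(\ln|\mu|),
\end{equation}
with equality when $\mu$ stays a fixed distance from the zeros.

The mode condition can be written as $R=1$, where
\begin{equation}
R(\lambda)=e^{-2\pi i\lambda/3}\,\frac{\Delta(\zeta\lambda^2)}{\Delta(\bar\zeta\lambda^2)}=e^{-2i\Theta}.
\end{equation}
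By conjugation symmetry it is enough to consider the first quadrant. For large $|\lambda|$ with $0<\arg\lambda<\pi/13$, Eq.~\eqref{Thasym} implies $\Theta'\to I$, hence $\im\Theta>0$ and $|R|>1$. The zeros of $R$ in the quadrant are the points $e^{i\pi/6}\Omega_n$. Outside small discs of fixed radius around them, Eqs.~\eqref{growth} and \eqref{sum} give
\begin{equation}
\ln|R|\geq\big[1+\min(1,\sqrt3\cot\arg\lambda)\big]\,I\im\lambda-O(\ln|\lambda|).
\end{equation}
Thus all large nonreal roots lie in the discs. On the boundary of the $n$th disc, $|R|\geq n^{-C}e^{I\Omega_n}$ for some constant $C$. By Rouch\'e's theorem the disc contains one root, and the minimum principle applied to $R/(\lambda-e^{i\pi/6}\Omega_n)$ bounds its distance from the centre.

\medskip
\noindent\emph{In each sector, all but finitely many damped modes at zero wavenumber belong to the three sequences}
\begin{equation}\label{three}
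\gamma\fw=-i\,\frac{(j+\frac12)\pi}{I(v)}+O(j^{-1}),\qquad
\gamma\fw=\pm e^{\mp i\pi/3}\,\Omega_n+O\big(n^Ce^{-I\Omega_n}\big).
\end{equation}
\medskip

The second formula explains a feature of Tables I and II of Ref.~\cite{MMMZ}. At large rotation, the ratio of the imaginary to the real part of the higher listed frequencies is $\sqrt3$ to nearly all printed digits.

In the transverse sector the oscillating modes can be counted exactly. Take a large quarter disc whose arc avoids the small discs above, and indent its boundary above the origin and above the real roots. By Eq.~\eqref{mono} and $\Theta'(0)=\pi/3$, we have $|R|>1$ on the indentations. We also have $|R|=1$ on the real axis and $|R|=e^{2\pi|\lambda|/3}$ on the imaginary axis. So $1-1/R$ has positive real part on the whole contour, and it has as many zeros as poles inside. The number of pairs of oscillating transverse modes within such a radius therefore equals the number of $\Omega_n^T$ below it.

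\section{Slow rotation and the algebraically special modes}\label{slow}

\subsection{The limit of slow rotation}

The natural variable as $v\to0$ is $\eta=v^2\lambda^{3/2}$, which equals $\sqrt6$ at $\lambda_*$. It is the near-singularity scaling variable that also appears for scalar fields in Ref.~\cite{VV}. Let $\sigma_1<\sigma_2<\cdots$ be the eigenvalues of the self-adjoint problem
\begin{equation}\label{osc}
-\psi''+\Big(r^2+\frac{15}{4r^2}\Big)\psi=\frac{\sigma}{r}\,\psi,\qquad 0<r<\infty,
\end{equation}
with $\psi$ decaying at both ends. They satisfy $\sigma_1>\min(r^3+15/4r)>\sqrt6$. Appendix \ref{appB} shows that, for bounded $\eta$ and large $\lambda$,
\begin{equation}\label{Th0}
\Theta_{T,L}=\Theta_0(\eta)+O(\lambda^{-1/2})\pmod{2\pi},\qquad
\Theta_0(\eta)=\frac\pi2+\sum_n\arctan\frac{\eta}{\sigma_n}.
\end{equation}
This estimate may be differentiated when $\eta$ is bounded away from zero. The appendix also proves that
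\begin{equation}\label{vals}
\Theta_0(\sqrt6)=\pi,\qquad \Theta_0(\sigma_n)=(n+1)\pi,\qquad \Theta_0'(\sqrt6)=\frac{\sqrt\pi\,(9\pi-24)}{12}.
\end{equation}

To fix the multiple of $2\pi$, consider $v=0$. Then $\Delta_L=6\Delta_T$, there are no $\Lambda_n$, and $L=\pi\lambda/3$. Equations \eqref{pos}, \eqref{encl} and \eqref{latt} give $0<\Theta\leq2\pi/3$. By continuity, $0<\Theta_{T,L}<\pi$ on any fixed interval $0<\lambda\leq\lambda_0$ once $v$ is small. Taking $\lambda_0$ large, we see that Eq.~\eqref{Th0} holds with no added multiple of $2\pi$. Since $\Theta_0'>0$, for small $v$ and bounded $\eta$ each positive level is crossed once and no other level is crossed.

\medskip
\noindent\emph{For each fixed label, as $v\to0$,}
\begin{equation}\label{limit}
v^{4/3}\lambda_1^T\to6^{1/3},\qquad v^{4/3}\lambda_j^{T,L}\to\sigma_{j-1}^{2/3}\quad(j\geq2).
\end{equation}
\emph{For small $v$, the $\lambda_j^L$ with $j\geq2$ are the only purely damped longitudinal modes.}
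\medskip

For the last statement, observe that $\Theta_L(\lambda_*)$ is a multiple of $\pi$ by Eq.~\eqref{TQ}. By Eqs.~\eqref{Th0} and \eqref{vals} it equals $\pi$ for small $v$, so the single crossing of that level is the discarded zero. Being continuous in $v$, it satisfies
\begin{equation}\label{Lstar}
\Theta_L(\lambda_*)=\pi\qquad\text{for all }0<v<1,
\end{equation}
as was claimed in Sec.~\ref{damped}. Equation \eqref{limit} accounts for the similarity between the two sectors noticed in Ref.~\cite{MMMZ}. Their limiting spectra agree except for the algebraically special value, which occurs only in the transverse sector.

\subsection{Comparison with the algebraically special frequency}

At $\lambda=\lambda_*$ the right-hand side of Eq.~\eqref{TQ} can be evaluated with Eq.~\eqref{AS}. Write $e^{\lambda u_*}\simeq k\,(1-u)^{-\lambda/3}$ near the horizon, with $k>0$. Then
\begin{equation}
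D_T=\frac{p}{k\,(p-3)\,\Gamma(1-2\lambda_*/3)} .
\end{equation}
For $u>1$ let $\varrho=\int_u^\infty du/(u^3-1)$. Because $u_*\to e^{i\pi/3}x_0$ at infinity in the upper sector, $\re u_*=\varrho+x_0/2$. Hence
\begin{equation}
\mathcal A=k\,\mathcal N e^{-\lambda_*x_0/2},\qquad \mathcal N=\lim_{\varrho\to\infty}e^{-\lambda_*\varrho}\,Y .
\end{equation}
The constant $\mathcal N$ is positive, since $\mathcal A\neq0$ and $Y_{\varrho\varrho}/Y>0$ in the interior. Equation \eqref{TQ} becomes
\begin{equation}\label{sinT}
|\Delta_T(\zeta\lambda_*^2)|\,\sin\Theta_T(\lambda_*)=-\frac{p}{p-3}\,\mathcal N e^{-\lambda_*x_0/2}\,\sin\frac{2\pi\lambda_*}{3}.
\end{equation}
By Eqs.~\eqref{TL} and \eqref{Lstar}, $|\Theta_T(\lambda_*)-\pi|<2\pi/3$. So $\Theta_T(\lambda_*)-\pi$ has the sign of $\sin(2\pi\lambda_*/3)$. By Sec.~\ref{damped}, $\Theta_T$ is below $\pi$ before $\lambda_1^T$ and above $\pi$ after it. This proves the following.

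\medskip
\noindent\emph{For every $0<v<1$, the difference $\lambda_1^T-\lambda_*$ has the sign of $-\sin(2\pi\lambda_*/3)$. The first transverse mode equals the algebraically special frequency if and only if}
\begin{equation}\label{vn}
v=\frac{2}{\sqrt3}\,n^{-3/4},\qquad n=2,3,\dots .
\end{equation}
\medskip

The points \eqref{vn} are algebraically special pole-skipping points of the kind found in Ref.~\cite{GV}.

The size of the difference follows from Appendix \ref{appB}. As $v\to0$,
\begin{equation}\label{amps}
|\Delta_T(\zeta\lambda_*^2)|\simeq\sqrt6\,\lambda_*^{-3/2}e^{\lambda_*x_0/2},\qquad
\mathcal N\simeq(3\sqrt\pi+2\sqrt6)\,\lambda_*^{-3/2}.
\end{equation}
Also, $\lambda\Theta_T'\to\frac32\sqrt6\,\Theta_0'(\sqrt6)$ between $\lambda_*$ and $\lambda_1^T$. Equations \eqref{sinT} and \eqref{vals} and the mean value theorem then give
\begin{equation}\label{split}
\frac{\lambda_1^T-\lambda_*}{\lambda_*}=-\frac{4+o(1)}{9\pi-6\sqrt{6\pi}}\,
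\exp\Big(\!-\frac{2\pi\lambda_*}{3\sqrt3}\Big)\sin\frac{2\pi\lambda_*}{3},\qquad v\to0 .
\end{equation}

These formulas can be compared with Table III of Ref.~\cite{MMMZ}. At $v=0.3$ and $0.5$, the leading term of Eq.~\eqref{split} gives $-2.8\times10^{-5}$ and $4.6\times10^{-3}$ for $(\lambda_1^T-\lambda_*)/\gamma$. The tabulated differences are $-3\times10^{-5}$ and $5.0\times10^{-3}$. At $v=0.7$, $0.9$ and $0.999$ we have $1<2\lambda_*/3<2$, so the difference must be positive, as it is in the table.

\section{Final comments and conclusion}\label{final}

We have shown that any nonzero rotation gives the black string an infinite sequence of purely damped gravitational modes in each sector. The modes are enumerated by the exact condition \eqref{quant}. Their asymptotic spacing $\pi/(\gamma I)$ is set by the integral $I$ beyond the turning point $s_0$. In the static limit this region recedes into the singularity and the whole sequence leaves the spectrum. The first transverse mode oscillates about the algebraically special frequency as the rotation varies, with an amplitude that is exponentially small at slow rotation.

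Because the modes are simple, they continue analytically to small wavenumbers. For $\fq=0$ one has $\kappa=-\tilde v^2\lambda^2$ with $\tilde v=v-i\alpha\fm/(\gamma\lambda)$, and therefore
\begin{equation}
\fw_j=-\frac{i\lambda_j}{\gamma}+\Big[v-(1-v^2)\frac{d\ln\lambda_j}{dv}\Big]\alpha\fm+O(\fm^2).
\end{equation}
Replacing $\lambda_j$ by $\lambda_*$ reproduces the slope $4/(3v)-v/3$ obtained in Ref.~\cite{MMMZ} for the algebraically special frequency.

One gap remains at zero wavenumber. Away from slow rotation, our estimates do not exclude finitely many additional purely damped longitudinal modes with $\lambda<\lambda_2^L$. We have also not followed the modes to large wavenumbers. Charged strings would require a different argument, since their metric function lacks the threefold symmetry used in Sec.~\ref{exact}.

\appendix

\section{Eigenvalue bounds}\label{appA}

In the variable $x$, the eigenfunction belonging to $\Omega=\Omega_n^T$ satisfies
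\begin{equation}
y_{xx}+(\Omega^2U-V)\,y=0,\qquad U=1-v^2F,\qquad V=3sF .
\end{equation}
It vanishes at $x=0$, at $x=x_0$, and at $n-1$ interior points. Since $\Omega^2U-V<\Omega^2$, Sturm's theorem gives $\Omega_n^T>n\pi/x_0$. For $s\geq s_0$ we have $y_{xx}/y>0$, so $y$ decays monotonically there. All its interior zeros and extrema thus lie in $s<s_0$. We claim that
\begin{equation}\label{encl}
(n-\tfrac12)\pi\leq\Omega_n^T\,\Sigma\leq(n+\tfrac12)\pi .
\end{equation}
The arguments below also hold at $v=0$, where $s_0=\infty$ and $\Sigma=x_0$.

For the lower bound, let $\tilde y$ solve the equation with $V$ omitted and $\tilde y(0)=0$. Define its Pr\"ufer angle by $\tan\vartheta=\Omega\sqrt U\,\tilde y/\tilde y_x$ and $\vartheta(0)=0$. Since $y$ has an extremum after each of its $n$ zeros in $s<s_0$, comparison shows that $\vartheta$ reaches $(n-\frac12)\pi$ at some $s_1<s_0$. With $\ell=\Omega\int_0^x\sqrt U\,dx$,
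\begin{equation}
\vartheta_\ell=1-\beta\sin2\vartheta,\qquad \beta=\frac{3v^2s^2F}{4\Omega\,U^{3/2}},
\end{equation}
and $\beta$ is nondecreasing with $\beta(0)=0$. Hence
\begin{equation}
1-\vartheta_\ell=\beta\sin2\vartheta\,(\vartheta_\ell+\beta\sin2\vartheta)\geq\beta\,(\sin^2\vartheta)_\ell .
\end{equation}
Integrating by parts up to $s_1$, where $\sin^2\vartheta=1$, we find
\begin{equation}
\Omega\Sigma-(n-\tfrac12)\pi\geq\beta(s_1)-\int_0^{s_1}\sin^2\vartheta\,d\beta\geq0 .
\end{equation}

For the upper bound, use $\xi=\int_s^{s_0}\sqrt U\,ds/F$ and $\psi=U^{1/4}y$. Then
\begin{equation}
\psi_{\xi\xi}+(\Omega^2-q)\psi=0,\qquad q=\frac VU+\frac{(U^{1/4})_{\xi\xi}}{U^{1/4}} .
\end{equation}
The second term of $q$ is nonpositive, because $(U^{1/4})_\xi=\frac34v^2s^2FU^{-5/4}$ decreases with $\xi$. For the first term we use $x_0-x\leq(3sF)^{-1/2}$. Both sides vanish at $s=\infty$, and the comparison of their derivatives reduces to $(1-2s^3)^2\geq0$. As $U$ is decreasing, $\xi\leq\sqrt U\,(x_0-x)$. Therefore $q\leq\xi^{-2}<2\xi^{-2}$.

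The equation with potential $2\xi^{-2}$ has the solution $\sin(\Omega\xi)/(\Omega\xi)-\cos(\Omega\xi)$, which has $n$ zeros in $0<\Omega\xi<(n+\frac12)\pi$. Its Wronskian with $\psi$ vanishes at $\xi=0$. If $\Omega\Sigma\geq(n+\frac12)\pi$, Sturm's theorem would give $\psi$ at least $n$ interior zeros, which is impossible. This proves Eq.~\eqref{encl}.

We turn to the sums \eqref{sums}. Let $\epsilon=\pi/(\lambda\Sigma)$ and $\tau_m=(m+\frac12)\epsilon$. By Eqs.~\eqref{encl} and \eqref{inter}, in both sectors
\begin{equation}\label{tau}
\tau_{n-n_0}\leq\Omega_n/\lambda\leq\tau_n .
\end{equation}
We first show that
\begin{equation}\label{latt}
\sum_{m\geq1}g_-(\tau_m)\leq L,\qquad L-\frac{2\pi}{3}\leq\sum_{m\geq1}\chi_-(\tau_m)\leq L .
\end{equation}
The last inequality is comparison with $\epsilon^{-1}\int_0^\infty\chi_-=L$. If $\tau_0\geq1$, the first follows in the same way, because $g_-$ decreases on $[1,\infty)$. The middle one is then trivial, since $L=\sqrt3\pi/(4\tau_0)<2\pi/3$.

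If $\tau_0\leq1$, put $w=2e^{i\pi/3}\lambda\Sigma$, so that $|w|=\pi/\tau_0\geq\pi$. The product formula for $\cosh(w/2)$ and its derivative give
\begin{equation}
\sum_{m\geq0}\chi_-(\tau_m)=L+\arg(1+e^{-w}),\qquad
\sum_{m\geq0}g_-(\tau_m)=L-\im\frac{w}{e^w+1}.
\end{equation}
Now $|w|^3e^{-|w|/2}\leq216e^{-3}<11<\sqrt3\pi^2(1-e^{-\pi/2})$, and so
\begin{equation}
\frac{|w|}{e^{|w|/2}-1}\leq\sqrt3\,\tau_0^2\leq g_-(\tau_0).
\end{equation}
This proves the first inequality in \eqref{latt}. The middle one follows from
\begin{equation}
|\arg(1+e^{-w})|\leq\frac1{e^{|w|/2}-1}\leq\frac{\sqrt3}{2}\tau_0^2\leq\int_0^{\tau_0}g_-\frac{d\tau}{\tau}=\frac{2\pi}{3}-\chi_-(\tau_0).
\end{equation}

The first bound in \eqref{sums} is now immediate from Eqs.~\eqref{tau} and \eqref{latt}. For the other two, let $h$ decrease up to a point $\tau_c$ and increase afterwards. Let $n_1$ be the number of $\tau_m$ with $m\geq1$ below $\tau_c$. Use the upper bound in \eqref{tau} for $n\leq n_1$, the lower bound for $n>n_1+n_0$, and $h\geq h(\tau_c)$ for the remaining $n_0$ terms. This gives
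\begin{equation}
\sum_nh(\Omega_n/\lambda)\geq\sum_{m\geq1}h(\tau_m)+n_0\,h(\tau_c).
\end{equation}
For $h=-g_-$ we have $\tau_c=1$ and $h(\tau_c)=-\sqrt3$. For $h=\chi_--g_-$, the derivative has the sign of $\tau^4+\tau^2-3$. Thus $\tau_c^2=(\sqrt{13}-1)/2$, where $\chi_->0.82$ and $g_-<1.62$, so that $h(\tau_c)>-0.8$. Together with Eq.~\eqref{latt}, this proves Eq.~\eqref{sums}.

\section{The near-singularity problem}\label{appB}

Consider the equation
\begin{equation}\label{lim}
\mathcal Y''-\frac{\mathcal Y'}{r}=\Big(r^2+\frac\sigma r+\frac3{r^2}\Big)\mathcal Y .
\end{equation}
Let $\mathcal Y(r,\sigma)=r^3+\cdots$ be its solution that is entire in $r$, and let $P(\sigma)=\lim_{r\to\infty}e^{-r^2/2}\mathcal Y$. The substitution $\mathcal Y=r^{1/2}\psi$ gives Eq.~\eqref{osc} with $\sigma\to-\sigma$. In the variable $\hat\varrho=r^2/2$ the equation is
\begin{equation}\label{lim2}
\mathcal Y_{\hat\varrho\hat\varrho}=\Big[1+\frac{3}{4\hat\varrho^2}+\frac{\sigma}{(2\hat\varrho)^{3/2}}\Big]\mathcal Y .
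\end{equation}
The last term is integrable with weight $\min(1,\hat\varrho)$. So $P$ is a Jost function, and $P(\sigma)/P(0)$ is the Fredholm determinant of a positive trace-class operator \cite{JP}:
\begin{equation}\label{Pprod}
P(\sigma)=P(0)\prod_n(1+\sigma/\sigma_n),\qquad P(0)>0 .
\end{equation}

\subsection{Convergence}

In Eq.~\eqref{aux} put $E=\mu^2$, $\sigma=-v^2\mu^{3/2}$ and $\varrho=x_0-x$. Then $y_{\varrho\varrho}=(\mu^2+\sigma\mu^{1/2}F+3sF)y$, with
\begin{equation}
F=(2\varrho)^{-3/2}+O(1),\qquad 3sF=\frac{3}{4\varrho^2}+O(\varrho^{-1/2}).
\end{equation}
With $\hat\varrho=\mu\varrho$ this is Eq.~\eqref{lim2}, plus a potential whose absolute integral over $0<\varrho<x_0$, with respect to $|\hat\varrho|$, is $O(|\mu|^{-1/2})$. Write both equations in Volterra form, using the modified Bessel solutions of Eq.~\eqref{lim2} at $\sigma=0$. For bounded $\sigma$ and $|\arg\mu|\leq5\pi/12$, Gronwall's inequality gives
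\begin{equation}\label{conv}
\mu^{3/2}e^{-\mu x_0}\,y(0)=P(\sigma)+O(|\mu|^{-1/2}),\qquad
\mu^{1/2}e^{-\mu x_0}\,y'(0)=-P(\sigma)+O(|\mu|^{-1/2}).
\end{equation}
For $\mu=e^{i\pi/3}\lambda$ we have $\sigma=-i\eta$ and $\im(\mu x_0)=\pi\lambda/3$. Therefore
\begin{equation}\label{Tconv}
e^{-i\pi\lambda/3}\Delta_T(\zeta\lambda^2)=-i\,\lambda^{-3/2}e^{\lambda x_0/2}\big[P(-i\eta)+O(\lambda^{-1/2})\big].
\end{equation}
The same holds for $\Delta_L$, with the additional positive factor $6-3v^2+\eta^2$. With Eq.~\eqref{Pprod}, this proves Eq.~\eqref{Th0}. The estimates \eqref{conv} are uniform in a complex sector, so Cauchy's formula allows differentiation.

In the interior, $Y_{\varrho\varrho}=(\lambda^2-\kappa|f|+3u|f|)Y$, with $\varrho$ as in Sec.~\ref{slow}. The expansions for $\varrho\leq1$ are the same as above. At $\lambda=\lambda_*$, the region $\varrho\geq1$ adds a potential of integral $O(\lambda_*^{-1/2})$. Hence
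\begin{equation}\label{Nconv}
\mathcal N=\lambda_*^{-3/2}\big[P(\sqrt6)+O(\lambda_*^{-1/2})\big].
\end{equation}

\subsection{A functional relation}

The bracket $[y_1,y_2]=(y_1y_2'-y_1'y_2)/r$ is constant for solutions of Eq.~\eqref{lim}. Let $S_k\simeq\exp[-(-1)^kr^2/2]$ be the solution that decays along $\arg r=k\pi/2$. Then
\begin{equation}
[S_k,S_{k+1}]=2(-1)^k,\qquad S_{k+1}=S_{k-1}+C_kS_k
\end{equation}
for some constants $C_k$. The symmetry $\mathcal Y(ir,\sigma)=-i\mathcal Y(r,i\sigma)$ gives $[S_k,\mathcal Y]=2i^kP(i^k\sigma)$. Taking the bracket of the recurrence with $\mathcal Y$, we obtain
\begin{equation}
C_k=\frac{i\,G(i^k\sigma)}{P(i^k\sigma)},\qquad G(\sigma)=P(i\sigma)+P(-i\sigma).
\end{equation}

The second Frobenius solution at $r=0$ is
\begin{equation}
\mathcal X=\frac1r\Big(1-\frac{\sigma r}{3}+\frac{\sigma^2r^2}{12}-\frac{\sigma^3r^3}{36}+\cdots\Big)+\nu\,\mathcal Y\ln r,\qquad \nu=\frac14\Big(1-\frac{\sigma^4}{36}\Big),
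\end{equation}
and $[\mathcal X,\mathcal Y]=4$. Since $S_4(r)=S_0(re^{-2\pi i})$, we have $S_4=S_0-\frac{i\pi\nu}{2}[S_0,\mathcal Y]\,\mathcal Y$. Hence $[S_4,S_1]=2-2\pi\nu P(\sigma)P(i\sigma)$. The recurrence gives instead $[S_4,S_1]=2(1+C_2C_3)$. Equating the two expressions,
\begin{equation}\label{func}
G(\sigma)\,G(i\sigma)=\frac\pi4\Big(1-\frac{\sigma^4}{36}\Big)P(\sigma)P(i\sigma)P(-\sigma)P(-i\sigma).
\end{equation}

For $\eta>0$, Eq.~\eqref{Pprod} shows that $G(i\eta)>0$, because $P$ has positive Taylor coefficients. It also shows that $G(\eta)=2|P(i\eta)|\sin\Theta_0(\eta)$. By Eq.~\eqref{func}, the positive zeros of $\sin\Theta_0$ are therefore $\sqrt6<\sigma_1<\sigma_2<\cdots$. As $\Theta_0$ increases from $\pi/2$, this proves the first two statements in Eq.~\eqref{vals}.

\subsection{Special values}

When $\sigma^4=36$, Eq.~\eqref{lim} is solved by $(3/r-\sigma)e^{\sigma^2r^2/12}$. Reduction of order gives
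\begin{equation}
\mathcal Y=12\Big(\frac3r-\sigma\Big)e^{\sigma^2r^2/12}\int_0^r\frac{r'^3e^{-\sigma^2r'^2/6}}{(3-\sigma r')^2}\,dr' .
\end{equation}
For $\sigma^2=-6$ the upper endpoint dominates the integral, and $P(\sigma)=\sigma$. For $\sigma^2=6$ we use
\begin{equation}
\frac{r^3e^{-r^2}}{(3-\sigma r)^2}=\frac{d}{dr}\Big[\frac{3re^{-r^2}}{2\sigma(3-\sigma r)}\Big]-e^{-r^2}\Big(\frac1{2\sigma}+\frac r3\Big),
\end{equation}
which also shows that the pole has no residue. The result is $P(\sigma)=3\sqrt\pi+2\sigma$. Inserting these values in Eqs.~\eqref{Tconv} and \eqref{Nconv} gives Eq.~\eqref{amps}.

Finally, differentiate Eq.~\eqref{func} at $\sigma=\sqrt6$, where $G(i\sqrt6)=6\sqrt\pi$ and the product of the four factors $P$ is $6(9\pi-24)$. We find
\begin{equation}
G'(\sqrt6)=-\sqrt{\pi/6}\,(9\pi-24).
\end{equation}
Since $G'(\sqrt6)=-2\sqrt6\,\Theta_0'(\sqrt6)$, this is the last statement in Eq.~\eqref{vals}.

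\begin{thebibliography}{99}
\bibitem{Maldacena} J.~M. Maldacena, Adv. Theor. Math. Phys. {\bf 2}, 231 (1998).
\bibitem{HH} G.~T. Horowitz and V.~E. Hubeny, Phys. Rev. D {\bf 62}, 024027 (2000).
\bibitem{KS} P.~K. Kovtun and A.~O. Starinets, Phys. Rev. D {\bf 72}, 086009 (2005).
\bibitem{Lemos} J.~P.~S. Lemos, Phys. Lett. B {\bf 353}, 46 (1995).
\bibitem{Gavassino} L. Gavassino, arXiv:2601.03081.
\bibitem{Abbasi} N. Abbasi, J.~K. Ghosh and D.~H. Rischke, arXiv:2607.24576.
\bibitem{BHK} A. Buchel, R.~E. Hoult and P. Kovtun, arXiv:2606.19049.
\bibitem{MMMZ} L.~A.~H. Mamani, J. Morgan, A.~S. Miranda and V.~T. Zanchin, \emph{From quasinormal modes of rotating black strings to hydrodynamics of a moving CFT plasma}, arXiv:1804.01544.
\bibitem{FL} G. Festuccia and H. Liu, JHEP {\bf 04}, 044 (2006); Adv. Sci. Lett. {\bf 2}, 221 (2009).
\bibitem{JR2} H.~F. Jia and M. Rangamani, arXiv:2611.13261.
\bibitem{VV} S. Valach and M. Vrbica, arXiv:2611.18520.
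\bibitem{JR1} H.~F. Jia and M. Rangamani, arXiv:2604.10803.
\bibitem{GV} S. Grozdanov and M. Vrbica, arXiv:2303.15921; arXiv:2505.14229.
\bibitem{Cook1} G.~B. Cook, L.~S. Annichiarico and D.~J. Vickers, arXiv:1808.00987.
\bibitem{Cook2} G.~B. Cook and S. Lu, arXiv:2211.14955.
\bibitem{MN} L. Motl and A. Neitzke, Adv. Theor. Math. Phys. {\bf 7}, 307 (2003).
\bibitem{Sibuya} Y. Sibuya, \emph{Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient} (North-Holland, 1975).
\bibitem{Voros} A. Voros, Ann. Inst. Henri Poincar\'e A {\bf 39}, 211 (1983).
\bibitem{DT} P. Dorey and R. Tateo, J. Phys. A {\bf 32}, L419 (1999).
\bibitem{FG} D. Fioravanti and D. Gregori, arXiv:2112.11434.
\bibitem{Chandra} S. Chandrasekhar, \emph{The Mathematical Theory of Black Holes} (Oxford University Press, 1983).
\bibitem{Zettl} A. Zettl, \emph{Sturm-Liouville Theory} (American Mathematical Society, 2005).
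\bibitem{Olver} F.~W.~J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, 1974), Chaps.~11 and 12.
\bibitem{JP} R. Jost and A. Pais, Phys. Rev. {\bf 82}, 840 (1951).
\end{thebibliography}

\end{document}
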